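\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Exact time-dependent statistics of ratchets driven by random
sequential adsorption of particles of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve at all times the translocation ratchet driven by irreversible
random sequential adsorption, for any load and for particles of any
size $k$, including mixtures and cooperative binding. A single formula
gives the generating function of the displacement, the dispersion and
the large deviations. For $k$-mers it also gives the joint statistics
of the displacement and the number of particles consumed. We prove that
the velocity decreases strictly with $k$ for all rates, although adding
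monomers to large particles can slow the ratchet down. Smaller
particles give less dispersion at zero load and low concentration, but
more under a strong load. Finally, we show that the proposed
``zone-refinement'' inequality fails for $k\ge20$: the wall can leave a
lower coverage than ordinary random sequential adsorption.
\end{abstract}

\section{Introduction}

Many proteins reach their destination in the cell by being threaded
through a membrane pore. One way to give this passage a direction is
the Brownian ratchet \cite{SPO,POO}. Chaperones too bulky to enter the
pore bind to the emerging chain and stop it from sliding back. Each
chaperone covers several steps of the chain, so bound chaperones
exclude one another. Their size therefore affects both how fast and how
regularly the chain advances.

D'Orsogna, Chou and Antal \cite{DCA} described this process as random
sequential adsorption (RSA) \cite{Evans} of $k$-mers behind a
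fluctuating wall, and found the exact steady-state velocity $v$. Their
plots and simulations suggested three further conclusions: $v$
decreases with $k$, the dispersion $D$ increases with $k$, and the
coverage behind the wall is never below the RSA jamming coverage.
Krapivsky and Mallick \cite{KM} then obtained the long-time cumulant
generating function in the two extreme cases of monomers and of rods on
a continuous line. They remarked that intermediate $k$ is solvable in
principle, but did not treat it. Limit theorems are known for point
particles in the continuum \cite{DP,DG}, and infinitely fast deposition
reduces to the burnt-bridge model \cite{AK}. Detachment has been
studied through rapid equilibration, bounds and approximate models
\cite{AM,DKP,US}. For $1<k<\infty$ and a finite deposition rate, we
know of no exact result for the fluctuations.

In this paper we solve the irreversible problem in full. We use the
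counting field of \cite{KM} and a Bessel series of the kind found in
\cite{DCA}, but we give every deposition an arbitrary weight and treat
finite times. The result, Eq.~\eqref{main}, covers all sizes, mixtures
and loads. We then use it to examine the three conclusions above. The
first is proved, the second depends on the load, and the third is false
in general.

\section{Solution of the Ratchet at All Times}

In the frame of the polymer, the wall at position $n(t)$ hops forward
at rate $p>0$ and backward at rate $q>0$. The front end of the nearest
bound particle is a barrier. Its distance from the wall is the gap $m$,
and backward hops are forbidden when $m=0$. Unless stated otherwise,
$n=m=0$ at $t=0$.

A deposition in the gap advances the barrier by some $j\le m$, at a
rate $\rho_j$. For the $k$-mers of \cite{DCA}, $\rho_j=r$ if $j\ge k$
and $\rho_j=0$ otherwise. For a mixture in which size $i$ deposits at
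rate $r_i$, we have $\rho_j=\sum_{i\le j}r_i$. Short-ranged attraction
or repulsion between neighbours alters finitely many $\rho_j$. We
assume only that $\rho_j\ge0$, and that $\rho_j=r>0$ for all $j\ge K$.
Define
\begin{equation}
\Lambda_m=\sum_{j=1}^m\rho_j,\qquad
\kappa=\sum_{j\ge1}\Big(1-\frac{\rho_j}{r}\Big),
\end{equation}
so that $\Lambda_m=r(m-\kappa)$ for $m\ge K-1$. For $k$-mers, $K=k$ and
$\kappa=k-1$.

Give each advance of length $j$ a weight $\omega_j>0$, and let $W(t)$
be the product of the weights collected up to time $t$. Let $\phi$ be a
function of the final gap. We require $\omega_j\le A^j$ and
$\phi(m)=O(A^m)$ for some $A\ge1$, and we seek
\begin{equation}
Z_m(s)=\int_0^\infty e^{-st}\av{W(t)\phi(m(t))}_m\,\dd t ,
\end{equation}
where the subscript is the initial gap. The final gap plus the total
advance is at most $m$ plus the Poisson number of forward hops. Hence
$Z_m$ converges and is $O(A^m)$ for $\operatorname{Re}s>p(A-1)$.
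Conditioning on the first event gives $(s-L)Z=\phi$, where
\begin{equation}
(L\psi)_m=p(\psi_{m+1}-\psi_m)+q\,\mathbf 1_{m\ge1}(\psi_{m-1}-\psi_m)
+\sum_{j=1}^m\rho_j(\omega_j\psi_{m-j}-\psi_m).
\end{equation}
To extract $Z_0$, we construct one rapidly decaying solution of the
transposed equations
\begin{equation}
(s+p+q+\Lambda_m)U_m=pU_{m-1}+qU_{m+1}
+\sum_{j\ge1}\rho_j\omega_jU_{m+j},\qquad m\ge1 .
\label{fwd}
\end{equation}

Let $\Phi(\nu,z)=\sum_{\ell\ge0}(-z)^\ell/[\ell!\,\Gamma(\nu+\ell+1)]
=z^{-\nu/2}J_\nu(2\sqrt z)$, which is entire in both arguments, and set
\begin{equation}
b_m=\Big(\frac pr\Big)^m\Phi\Big(\nu+m,\frac{pq}{r^2}\Big),\qquad
\nu=\frac{s+p+q}{r}-\kappa .
\end{equation}
The Bessel recursion reads
\begin{equation}
r(\nu+m)b_m=pb_{m-1}+qb_{m+1}.
\label{bessel}
\end{equation}
The weights enter only through the power series
\begin{equation}
C(x)=\sum_{\ell\ge0}c_\ell x^\ell
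=\exp\Big(-\sum_{j\ge1}\frac{\rho_j\omega_j}{r}\,\frac{x^j}{j}\Big),
\qquad\text{with which we define}\quad
T_m=\sum_{\ell\ge0}c_\ell\,b_{m+\ell}.
\label{CT}
\end{equation}
The $c_\ell$ grow at most exponentially, while
$b_m\sim(p/r)^m/\Gamma(\nu+m+1)$, locally uniformly in $s$. Thus $T_m$
is entire in $s$ and $T_m/b_m\to1$. In particular, $T_m$ decays faster
than any exponential and is nonzero for large $m$.

Differentiating $C$ gives
$r\ell c_\ell=-\sum_j\rho_j\omega_jc_{\ell-j}$. Now write
Eq.~\eqref{bessel} at $m+\ell$, multiply by $c_\ell$ and sum. For every
integer $m$,
\begin{equation}
[s+p+q+r(m-\kappa)]T_m=pT_{m-1}+qT_{m+1}+\sum_j\rho_j\omega_jT_{m+j}.
\label{Teq}
\end{equation}
This coincides with Eq.~\eqref{fwd} for $m\ge K$. We therefore put
$U_m=T_m$ for $m\ge K-1$, and read off $U_{K-2},\dots,U_0$ in turn from
Eq.~\eqref{fwd} at $m=K-1,\dots,1$. What is left over at $m=0$ is the
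entire function
\begin{equation}
\Delta(s)=(s+p)U_0-qU_1-\sum_j\rho_j\omega_jU_j .
\end{equation}
For any $\psi$ of at most exponential growth, we may collect the
coefficient of each $\psi_m$ to find
\begin{equation}
\sum_{m\ge0}U_m\,[(s-L)\psi]_m=\Delta(s)\,\psi_0 .
\label{pair}
\end{equation}
Taking $\psi=Z$ gives our main result. \emph{For all admissible rates
and weights,}
\begin{equation}
\boxed{\;\int_0^\infty e^{-st}\av{W(t)\phi(m(t))}\,\dd t
=\frac{1}{\Delta(s)}\sum_{m\ge0}U_m(s)\,\phi(m).\;}
\label{main}
\end{equation}
Other initial gaps follow from $(s-L)Z=\phi$ by upward recursion.

For $k$-mers the last few steps can be done in closed form. Subtracting
Eq.~\eqref{Teq} from Eq.~\eqref{fwd}, the difference $V_m=U_m-T_m$
obeys
$pV_{m-1}=(s+p+q)V_m-qV_{m+1}+r(k-1-m)T_m$ for $1\le m\le k-1$.
Let $u_\ell$ be the scaled Chebyshev polynomials defined by $u_{-1}=0$,
$u_0=1$ and $pu_{\ell+1}=(s+p+q)u_\ell-qu_{\ell-1}$. Then
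\begin{equation}
\begin{aligned}
V_m&=\frac rp\sum_{\ell=m+1}^{k-2}(k-1-\ell)\,u_{\ell-m-1}T_\ell,\\
\Delta&=pT_{-1}-qT_0
+r\sum_{\ell=0}^{k-2}(k-1-\ell)\Big(u_\ell-\frac qp u_{\ell-1}\Big)T_\ell .
\end{aligned}
\label{kmer}
\end{equation}

Next consider long times, for general $\rho_j$. We show that \emph{if
$\phi\ge0$ and $\phi(0)>0$, then}
\begin{equation}
\lambda=\lim_{t\to\infty}t^{-1}\ln\av{W(t)\phi(m(t))}
\label{lam}
\end{equation}
\emph{exists and is the largest real zero of $\Delta$, and that this
zero is simple.}

Let $G_m(t)=\av{W(t)\mathbf 1_{m(t)=m}}$, whose transform is
$\hat G_m=U_m/\Delta$. The Markov property gives
$G_0(t+t')\ge G_0(t)G_0(t')$, and $G_0(t)\ge e^{-pt}$. So
$t^{-1}\ln G_0(t)$ has a finite limit $\lambda\ge-p$, and
$G_0(t)\le e^{\lambda t}$. Gap $m$ can close in unit time with positive
weight, so also $G_m(t)\le C_me^{\lambda t}$ for some constant $C_m$.
The identity $U_m=\Delta\hat G_m$ therefore holds for
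$\operatorname{Re}s>\lambda$. There it implies
\[
|\Delta(s)|\ge|U_m(s)|\,(\operatorname{Re}s-\lambda)/C_m .
\]
At any given $s$ we can choose $m$ with $U_m(s)\ne0$. Hence $\Delta$
has no zero to the right of $\lambda$, and at most a simple zero at
$\lambda$. By Landau's theorem, the Laplace transform of a positive
measure is singular at its abscissa of convergence \cite{Widder}.
Applied to $\hat G_0$, this gives $\Delta(\lambda)=0$ and
$U_0(\lambda)\neq0$. Finally,
$G_m(t+t')\ge G_m(t)e^{-(p+q+\Lambda_m)t'}$, so for each $s>\lambda$
\[
G_m(t)\le e^{st}(s+p+q+\Lambda_m)\,U_m(s)/\Delta(s).
\]
This bound is summable against $\phi$. Together with the lower bound
$\phi(0)G_0(t)$, it proves Eq.~\eqref{lam}.

\section{Velocity and Dispersion}

The wall position is the total advance plus the gap. We thus take
$\omega_j=w^j$ and $\phi(m)=w^m$, with $w=e^\mu$, and define
\begin{equation}
F_m=\sum_{\ell\ge m}w^\ell U_\ell,\qquad
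\sigma(s,\mu)=\frac{F_1}{wF_0}.
\end{equation}
For $\psi_m=w^m$ the deposition terms in $L\psi$ cancel, and
Eq.~\eqref{pair} gives $\Delta=F_0\,[s-(w-1)(p-q\sigma)]$. Hence
\begin{equation}
\int_0^\infty e^{-st}\av{e^{\mu n(t)}}\,\dd t
=\frac{1}{s-(e^\mu-1)\,[p-q\sigma(s,\mu)]}.
\label{pos}
\end{equation}

The growth rate $\lambda(\mu)$ is convex and finite, hence continuous.
As a simple zero of $\Delta$, it is then analytic for all real $\mu$.
By the G\"artner--Ellis theorem \cite{DZ}, $n(t)/t$ obeys a large
deviation principle with rate function
$\sup_\mu[\mu x-\lambda(\mu)]$. At $\mu=0$ we have $\lambda=0$ and
$\Delta=sF_0$, so $F_0\ne0$ at $s=\mu=0$. Expanding
$\lambda=(e^\mu-1)[p-q\sigma(\lambda,\mu)]$ as
$\lambda=v\mu+D\mu^2+\cdots$ gives
\begin{equation}
\boxed{\;v=p-q\sigma,\qquad
D=\frac v2-q\,(\partial_\mu\sigma+v\,\partial_s\sigma),\;}
\label{vD}
\end{equation}
with $\sigma$ and its derivatives evaluated at $s=\mu=0$. The first
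formula is that of \cite{DCA}. The second supplies the transient
contribution to $D$ that was left undetermined there.

To confirm that these coefficients govern the mean and variance, cut
the motion at successive arrivals at $m=0$. The cycles are independent
and identically distributed. If a cycle has duration $\tau$ and
displacement $\xi$, summing over the number of cycles in $\hat G_0$
gives
\[
1-\av{e^{\mu\xi-s\tau}}=\frac{\Delta}{(s+p)U_0}.
\]
The right side is analytic at $s=\mu=0$. By Landau's theorem, $\tau$
has an exponential moment, and so therefore does the number of hops in
a cycle. Thus $\av{e^{\mu\xi-\lambda\tau}}=1$ for small $\mu$.
Differentiating gives $v=\av\xi/\av\tau$ and
$2D=\av{(\xi-v\tau)^2}/\av\tau$. Smith's theorems for cumulative
processes with finite second moments \cite{Smith} now give
$\av{n}\sim vt$, $\operatorname{Var}n\sim2Dt$ and asymptotic normality.

For $k$-mers, $C(x)=(1-wx)\sum_\ell a_\ell(wx)^\ell$, where
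\begin{equation}
\sum_{\ell\ge0}a_\ell x^\ell=\exp\sum_{j=1}^{k-1}\frac{x^j}{j}.
\qquad\text{With}\quad f_m=\sum_{\ell\ge0}a_\ell w^\ell b_{m+\ell},
\label{fm}
\end{equation}
we have $T_m=f_m-wf_{m+1}$, and the sum defining $F_m$ telescopes:
\begin{equation}
F_m=w^mf_m+\sum_{\ell=m}^{k-3}w^\ell V_\ell .
\label{Fm}
\end{equation}
For $k=1$ this gives $\sigma=b_1/b_0$, which recovers the result of
\cite{KM}. For dimers $a_\ell=1/\ell!$, and since
$\partial_z\Phi(\nu,z)=-\Phi(\nu+1,z)$ the series sums to
\begin{equation}
\sigma=\frac pr\,\frac{\Phi(\nu+1,z)}{\Phi(\nu,z)},\qquad
z=\frac{p(q-re^\mu)}{r^2},\qquad \nu=\frac{s+p+q}{r}-1 .
\end{equation}
As $r\to\infty$ this tends to $p/(s+p+q+pe^\mu)$. For $p=q=1$,
Eq.~\eqref{vD} then gives $v=2/3$ and $D=14/27$, the burnt-bridge
values found in \cite{DCA}.

We now compare the dispersions $D_k$ for different sizes in two limits.
First take zero load, $p=q=1$, and low concentration,
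$r=\epsilon^3\to0$. Put $s=\epsilon^2\hat s$ and $\mu=\epsilon\hat\mu$,
with $\hat s$ and $\hat\mu$ in a small complex disc. Then
$b_m\propto\mathcal A(\hat s+\epsilon(m-\kappa))$, where
\[
\mathcal A(x)=\epsilon^{-1}J_{2/\epsilon^3+x/\epsilon}(2/\epsilon^3).
\]
Rescaling Schl\"afli's integral \cite{Watson} shows that
$\mathcal A\to\Ai$ uniformly for $\operatorname{Re}x>-1$ and
$|\operatorname{Im}x|<1$. Let $c=k(k-1)/2$. Once normalized, the weights
$a_\ell w^\ell$ in Eq.~\eqref{fm} have mean
$\sum_{j=1}^{k-1}w^j=\kappa+c\epsilon\hat\mu+O(\epsilon^2)$ and
variance $\sum_{j=1}^{k-1}jw^j=c+O(\epsilon)$. Taylor expansion gives
\[
f_m\propto\mathcal A+c\epsilon^2\big(\hat\mu\mathcal A'
+\tfrac12\mathcal A''\big)+O(\epsilon^3),
\]
where all terms, including the remainder, are analytic functions of
$\hat s+\epsilon m$. The $V_\ell$ in Eq.~\eqref{Fm} are only
$O(\epsilon^4f_0)$. With $\chi=-\Ai'/\Ai$ and $\Ai''(x)=x\Ai(x)$, we
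obtain
\[
1-\sigma_1=\epsilon\chi(\hat s)+o(\epsilon),\qquad
\sigma_k-\sigma_1=c\epsilon^3\big[\tfrac12-\hat\mu\chi'(\hat s)\big]
+o(\epsilon^3).
\]
These estimates may be differentiated, by Cauchy's formula. We have
$\chi(0)=\alpha\equiv3^{1/3}\Gamma(2/3)/\Gamma(1/3)$ and
$\chi'(0)=\alpha^2$. Restoring $p$, Eq.~\eqref{vD} gives
\begin{equation}
v_k-v_1=-\frac{k(k-1)}4\,r+o(r),\qquad
D_k-D_1=\frac{k(k-1)}4\,\alpha^2p^{1/3}r^{2/3}+o(r^{2/3}).
\label{small}
\end{equation}
All sizes thus share the limit $D=\alpha^3p$ found in \cite{KM}, and
they approach it in the order seen in the simulations of \cite{DCA}.

Second, take a strong load, $q\to\infty$, at any fixed $p$, $r$ and $k$,
with $s$ and $\mu$ bounded. Equation~\eqref{bessel} gives
\[
\frac{b_m}{b_{m-1}}=\frac{p}{s+p+q+r(m-\kappa)-qb_{m+1}/b_m}.
\]
Downward induction from large $m$ shows that $|b_m/b_{m-1}|\le2p/q$
for all $m\ge1$ once $q$ is large. Equations~\eqref{CT} and
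\eqref{kmer} then give $U_m/b_0=(p/q)^m[1+O(1/q)]$ at each fixed $m$,
with a geometric bound on the tail. Taking $\psi\equiv1$ in
Eq.~\eqref{pair},
\[
\Delta=s\sum_mU_m-r\sum_{m\ge k}U_m\sum_{j=k}^m(w^j-1).
\]
Its zero is $\lambda=r(p/q)^k[e^{k\mu}-1+O(1/q)]$, uniformly for small
complex $\mu$, so
\begin{equation}
v_k\sim kr\,(p/q)^k,\qquad D_k\sim\tfrac12k^2r\,(p/q)^k .
\label{load}
\end{equation}
At every concentration, a sufficiently strong load therefore reverses
the order and makes $D_{k+1}<D_k$.

\section{Particle Size and Speed}

Unlike the dispersion, the velocity is always ordered. We prove that
\begin{equation}
v_1>v_2>v_3>\cdots\qquad\text{\emph{for all }}p,q,r>0 .
\label{order}
\end{equation}
This is not automatic, because a small particle that lands early can
block a later deposition closer to the wall.

Let $P_m>0$ be the stationary gap distribution for $k$-mers, and
$R_m=\sum_{\ell\ge m}P_\ell$. Then $P_m=U_m/F_0$ at $s=\mu=0$, and
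$v=p-qR_1$. Balancing the probability flux between gaps below $m$ and
gaps of at least $m$ gives, for $m\ge1$,
\begin{equation}
pP_{m-1}=qP_m+rB_mR_m,\qquad
B_m=\sum_{j=k}^{k+m-1}\min\Big(1,\frac{R_j}{R_m}\Big).
\label{cut}
\end{equation}
In terms of $x_m=R_m/R_{m-1}$ this reads
$p/x_m=p+q(1-x_{m+1})+rB_m$. Since $B_m\ge m-k+1$, we have $x_m\to0$.

Suppose that a second positive sequence $x'_m\to0$ obeys the same
recursion with coefficients $B'_m$. Subtracting the two recursions and
iterating gives
\begin{equation}
x'_m-x_m=\frac rp\sum_{\ell\ge m}\Big(\frac qp\Big)^{\ell-m}
(B_\ell-B'_\ell)\prod_{i=m}^{\ell}x_ix'_i .
\label{comp}
\end{equation}
The definition of $B_m$ shows that it is nondecreasing in $m$. Taking
$x'_m=x_{m+1}$ in Eq.~\eqref{comp}, we find that $x_m$ is
nonincreasing. In other words, $R_m$ is log-concave.

From now on, primes refer to particles of size $k+1$. By
Eq.~\eqref{comp} it suffices to show that $B'_m<B_m$ for all $m$. The
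$B_m$ involve only ratios, so we may rescale $P$, $R$, $P'$ and $R'$ to
make $R_{k-1}=R'_k=1$. Put $t_j=R'_{j+1}/R_j$.

For $j\ge k-1$, Eq.~\eqref{Fm} gives $R_j\propto f_j$. Raising $k$ by
one shifts the index of $b_m$ by one, up to a constant factor, and
multiplies the series in Eq.~\eqref{fm} by $\exp(x^k/k)$. Hence
\begin{equation}
t_j=\frac{\gamma_j}{\gamma_{k-1}},\qquad
\gamma_j=\sum_{\ell\ge0}\frac{1}{k^\ell\ell!}\,
\frac{R_{j+\ell k}}{R_j}\ge1,\qquad j\ge k-1 .
\end{equation}
By log-concavity, $t_j$ is nonincreasing in this range, and it starts
from $t_{k-1}=1$.

We next show that $t_j\ge1$ for $j<k-1$. We may assume $k\ge2$. Then
\[
\gamma_{k-1}\le1+(e^{1/k}-1)R_{2k-1}\le1+\frac{R_{2k-1}}{k-1}.
\]
For $1\le m\le k-1$ we have
$B_mR_m=\sum_{j=k}^{k+m-1}R_j\le k-1$, and therefore
\[
B'_{m+1}R'_{m+1}=\sum_{j=k}^{k+m}t_jR_j
\ge\frac{B_mR_m+R_{2k-1}}{\gamma_{k-1}}\ge B_mR_m .
\]
Also $P'_k=1-t_kR_k\ge P_{k-1}$. Downward induction in Eq.~\eqref{cut}
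gives $P'_{m+1}\ge P_m$ for $0\le m\le k-1$. Summing these
inequalities yields $R'_{j+1}\ge R_j$ for $j\le k-1$, as claimed.

The two ranges together show that $t_j\le t_m$ whenever
$j\ge\max(m,k)$. For such $j$,
\[
\frac{R'_{j+1}}{R'_m}<\frac{R'_{j+1}}{R'_{m+1}}\le\frac{R_j}{R_m}.
\]
Now compare $B'_m=\sum_{j=k}^{k+m-1}\min(1,R'_{j+1}/R'_m)$ with $B_m$
term by term. Terms with $j<m$ are equal to $1$ in $B_m$ and are at
most $1$ in $B'_m$. Terms with $j\ge m$, of which there is at least
one, are strictly smaller in $B'_m$. Thus $B'_m<B_m$, and $x'_m>x_m$ for
every $m$. Since $v=p-qx_1$, Eq.~\eqref{order} follows.

The ordering does not extend to mixtures. Add monomers to the $k$-mers
at a rate $r_1$, which adds $r_1mR_m$ to the right side of
Eq.~\eqref{cut}. With the normalization $R_0=1$, the equations at $m=k$
and $m=k+1$ give $R_k\le p/r$ and $R_{k+1}\le p^2/r^2$. Hence
\[
pP_{m-1}=rR_k+r_1mR_m+O(q+1/r),\qquad 1\le m\le k .
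\]
To leading order $R_m=(k-m)/k$. Summing over $m$ to eliminate $rR_k$,
we find
\begin{equation}
P_0=\frac1k-\frac{(k-1)(k-5)}{6kp}\,r_1+O(r_1^2+q+1/r).
\end{equation}
Now $v=p-q+qP_0$. Fix a small $r_1$, and then take $q$ and $1/r$ small.
\emph{For $k\ge6$, the added monomers slow the translocation.}

\section{Coverage and Zone-Refinement}

We finally turn to the $k$-mers left behind the wall. Let $N(t)$ be the
number of particles that will eventually lie between the initial
barrier and the barrier at time $t$. An advance of length $j$ adds one
particle and cuts off $j-k$ empty sites, which then fill independently
by ordinary RSA. Let $y_j(\zeta)$ be the generating function of the
final number of particles on these $j$ sites. Then $y_j=\zeta$ for
$k\le j<2k$, and conditioning on the next deposition gives
\[
(j-2k+1)\,y_j=\sum_{i=k}^{j-k}y_iy_{j-i},\qquad j\ge2k .
\]
With $\omega_j=w^jy_j$ and $\phi(m)=w^m$, Eq.~\eqref{main} is the
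transform of $\av{w^{n(t)}\zeta^{N(t)}}$.

The recursion for $y_j$ is equivalent to a Riccati equation, as in the
counting statistics of RSA without a wall \cite{Krapivsky}. Writing
$Y=\sum_{j\ge k}y_jx^j$,
\[
xY'=(2k-1)Y+Y^2-\zeta\sum_{j=k}^{2k-2}(2k-1-j)x^j .
\]
The series that we need in Eq.~\eqref{CT} is precisely the one that
linearizes this equation. Indeed, $C(x)=H(wx)$ with $xH'=-YH$. The
coefficients $h_\ell$ of $H$ therefore obey
\begin{equation}
\ell(\ell-2k+1)\,h_\ell=\zeta\sum_{j=k}^{2k-2}(2k-1-j)\,h_{\ell-j},
\qquad h_0=1,\quad h_{2k-1}=-\frac{\zeta}{2k-1},
\label{joint}
\end{equation}
with $h_\ell=0$ for $\ell<0$. For dimers,
\[
H(x)=(1-x)\cosh(\sqrt\zeta\,x)
+(\zeta^{-1/2}-\sqrt\zeta\,x)\sinh(\sqrt\zeta\,x).
\]
Setting $c_\ell=w^\ell h_\ell$ in Eqs.~\eqref{CT} and \eqref{kmer} gives
the joint statistics of $n$ and $N$ at all times. As before, the
largest real zero of $\Delta$ is analytic in $(\mu,\ln\zeta)$ and
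determines their joint large deviations.

Now consider the mean coverage $\theta$. Let $e_m$ be the mean number
of particles in a jammed gap of $m$ sites. Advances of length $j\ge k$
occur at rate $rR_j$, so, as in \cite{DCA},
\[
v=r\sum_{m\ge0}(m+k)R_{m+k},\qquad
\theta=\frac{kr}{v}\sum_{m\ge0}(e_m+1)R_{m+k}.
\]
It was concluded there that $\theta\ge\theta_k$, the jamming coverage
on an infinite lattice. To test this, we use the classical fact that
\[
d_m=k(e_m+1)-\theta_k(m+k)
\]
decays faster than any power of $m$ \cite{Mackenzie}. Let
$S_\ell=\sum_{m\le\ell}d_m$. The recursion
$(m-k+1)(e_m-1)=2\sum_{j=0}^{m-k}e_j$ for $m\ge k$, with $e_m=0$ for
$m<k$, becomes
\begin{equation}
2S_\ell=(\ell+1)(S_{\ell+k}-S_{\ell+k-1}),\qquad
S_\ell=(\ell+1)\big[k(1-\theta_k)-\tfrac12\ell\theta_k\big]
\quad\text{for }\ell<k .
\label{Srec}
\end{equation}
In particular $S_\ell$ also decays faster than any power. Summation by
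parts gives
\begin{equation}
\theta-\theta_k=\frac rv\sum_{\ell\ge0}S_\ell P_{\ell+k}.
\label{excess}
\end{equation}

Let $p>q$ and $r\to0$. Iterating Eq.~\eqref{cut},
\[
P_m=\frac rp\sum_{i\ge0}\Big(\frac qp\Big)^iB_{m+1+i}R_{m+1+i}.
\]
Since $B_mR_m\le m$, we have
\[
\frac{P_m}{r}\le\frac{1}{p-q}\Big(m+1+\frac{q}{p-q}\Big).
\]
It follows that $R_m\to1$, $B_mR_m\to m$ and $v\to p-q$, so this bound
is also the limit of $P_m/r$. By dominated convergence,
Eq.~\eqref{excess} reduces to the two moments $I_0=\sum_\ell S_\ell$ and
$I_1=\sum_\ell(\ell+k+1)S_\ell$. Multiply the recursion in
Eq.~\eqref{Srec} by $1$ and by $\ell+k+1$, and sum by parts. This gives
\[
3I_0=\sum_{\ell=0}^{k-2}S_\ell,\qquad
4I_1=(3k-1)I_0+\sum_{\ell=0}^{k-2}(2\ell+3-k)S_\ell .
\]
The finite sums are elementary, and we obtain
\begin{equation}
\lim_{r\to0}\frac{\theta-\theta_k}{r^2}
=\frac{k(k-1)}{144(p-q)^2}
\Big\{24k^2-(33k^2-17k-2)\theta_k
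+\frac{8q}{p-q}\big[3k-(4k-2)\theta_k\big]\Big\}.
\label{zone}
\end{equation}

To fix the sign, substitute $u=(1+t/k)^{-1}$ in the standard formula
\cite{Mackenzie,Evans} for $\theta_k$:
\[
\theta_k=k\int_0^1\exp\Big(-2\sum_{j=1}^{k-1}\frac{1-u^j}{j}\Big)\dd u
=\int_0^\infty\exp\Big(-2\int_0^t\frac{1-(1+x/k)^{-k}}{x}\,\dd x\Big)\dd t .
\]
Because $(1+x/k)^{-k}>e^{-x}$, every $\theta_k$ exceeds R\'enyi's
parking constant $0.74759\ldots$ \cite{Evans}. Using $\theta_k>0.7475$,
the first two terms in the braces of Eq.~\eqref{zone} sum to less than
$-0.6675k^2+12.7075k+1.495$, which is negative for $k\ge20$.
\emph{For every $k\ge20$, therefore, $\theta<\theta_k$ when $q/p$ and
then $r/p$ are taken small enough.}

The bias need not be strong. For $k=60$, the size quoted in \cite{DCA}
for single-stranded binding proteins, the expression in braces is less
than $-1639+17q/(p-q)$. The wall then lowers the coverage at small $r$
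for every $q\le0.98p$.

\section{Summary and Conclusions}

We have solved the irreversible RSA ratchet at all times, for any
particle size, finite mixture, short-ranged cooperativity and load.
Equation~\eqref{main} contains the steady state of \cite{DCA} and the
monomer statistics of \cite{KM}. It gives the distribution of the
displacement through Eq.~\eqref{pos} and the dispersion through
Eq.~\eqref{vD}. With Eq.~\eqref{joint} it also gives the fluctuations in
the number of chaperones used. For a single species, smaller particles
are always faster. Adding small particles to large ones need not help,
however, and a moving wall need not improve the packing behind it.

These results suggest a way to measure the size of a chaperone from
translocation data. By Eq.~\eqref{load}, the ratio $2D/v$ tends to $k$
under a strong load, whatever the concentration, provided that
detachment remains negligible. Two questions remain open here. We have
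shown that $D_k$ increases with $k$ at zero load for small $r$, and the
burnt-bridge limit gives the same order for large $r$, but we have not
proved it in between. We have also not treated detachment, which
couples the first gap to those behind it.

\end{document}
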